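\documentclass[12pt, letterpaper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\title{On Sieves, Commutators, and Small-Mass Global Well-posedness of the Quintic NLS on $\mathbb{T}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the periodic quintic nonlinear Schr\"odinger equation is globally well-posed in $H^s(\T)$, $s>0$, for data of small mass. This contains McConnell's theorem for $s>\frac{131}{624}$, and covers the range of $s$ that Skouloudis \& Yu reached by decoupling. An upper bound sieve gives the lossless $L^6$ Strichartz estimate up to time $N^{-\alpha}$ for every $\alpha>0$. The commutator estimate of Constantin, E, \& Titi then controls the energy of the mollified solution, using only Lebesgue norms.
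\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the quintic nonlinear Schr\"odinger equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{eq:NLS}
\begin{cases}
(i\partial_t+\Delta)u=\sigma F(u),\qquad F(u)=|u|^4u,\\
u(x,0)=u_0(x)\in H^s(\T),
\end{cases}
\end{equation}
with $\sigma=1$ (defocusing) or $\sigma=-1$ (focusing). The equation is mass critical, and smooth solutions conserve
\[
\|u(t)\|_{L^2_x}\qquad\text{and}\qquad E(u)=\frac12\int_\T|\partial_xu|^2\,dx+\frac{\sigma}{6}\int_\T|u|^6\,dx.
\]
Bourgain \cite{B93} proved local well-posedness for $s>0$. When the mass is small, the conservation laws make these solutions global for $s\geq1$.

For $0<s<1$ the standard tool is the $I$-method of Colliander, Keel, Staffilani, Takaoka, \& Tao \cite{CKSTT}, which tracks the energy of a smoothed copy of $u$. In the defocusing case it gave global solutions for some $s<\frac12$ (Bourgain \cite{B04}), for $s>\frac49$ (De Silva, Pavlovi\'c, Staffilani, \& Tzirakis \cite{DPST}), for $s>\frac25$ (Li, Wu, \& Xu \cite{LWX}), and for $s>\frac13$ (Dodson \cite{D}).

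For small mass one can go lower by using Strichartz estimates that have no loss on short time intervals, as in work of Hani \cite{H} and Herr \& Kwak \cite{HK} on the cubic equation in two dimensions. Burq, G\'erard, \& Tzvetkov \cite{BGT} proved such an estimate at frequency $N$ up to time $N^{-1}$, and Schippa \cite{Sc} used it to reach $s>\frac13$. McConnell \cite{M} reduced the estimate to counting lattice points in thin annuli. From Huxley's bound for the circle problem \cite{Hu} he obtained the time $N^{-\alpha}$ for $\alpha>\frac{131}{208}$. Together with a trilinear estimate and a resonant correction of the energy, this gave $s>\frac{131}{624}$. Skouloudis \& Yu \cite{SY} then reached the time $(\log N)^{-C}$ by small cap decoupling, using the high-low method and a refined broad-narrow argument. They deduced small-mass global well-posedness for all $s>0$ by the $I$-method in atomic spaces, and showed that no correction of the energy is then needed. See also \cite{DFGGL} for the sharp $L^6$ estimate on unit time.

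The purpose of this paper is to prove the following theorem by much simpler means.

\begin{theorem}\label{thm:GWP}
For every $s_0\in(0,1)$ there is a $\delta>0$ such that, for all $s\geq s_0$ and either sign $\sigma$, \eqref{eq:NLS} is globally well-posed for data $u_0\in H^s(\T)$ with $\|u_0\|_{L^2}\leq\delta$. If $s<1$, then
\begin{equation}\label{eq:growth}
\|u(t)\|_{H^s}\lesssim_{s_0,s}(1+|t|)^4(1+\|u_0\|_{H^s})^8.
\end{equation}
\end{theorem}

The choice $s_0=\frac15<\frac{131}{624}$ gives the main theorem of \cite{M}, with one $\delta$ for its whole range. The linear estimate behind Theorem \ref{thm:GWP} is the following.

\begin{theorem}\label{thm:Str}
Let $\alpha>0$ and $N\geq1$. If $\widehat f$ is supported in $[-N,N]$, then
\[
\|e^{it\Delta}f\|_{L^6_{t,x}([0,N^{-\alpha}]\times\T)}\lesssim_\alpha\|f\|_{L^2(\T)}.
\]
\end{theorem}

The results of \cite{SY} are stronger than these: their time interval is longer, and their $\delta$ does not depend on $s_0$. What is new here is the proof, which rests on two observations.

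First, McConnell's reduction needs only an upper bound for the number of lattice points, and only in annuli centered at the origin of the ring $\Z[e^{2\pi i/3}]$. This is a problem about a multiplicative function in short intervals, and is far easier than the circle problem. The bound we need is a special case of a theorem of Shiu \cite{Sh}. We prove it directly, by the method of Erd\H{o}s \cite{E} on which Shiu's proof is based.

Second, since $\alpha$ is arbitrary, any power gain in the energy increment is enough. We replace the operator $I$ by an ordinary mollifier at scale $1/N$, and obtain the gain from the commutator estimate that Constantin, E, \& Titi \cite{CET} used for Onsager's conjecture (see \cite{GMS} for general nonlinearities). A weighted sum of the mollified energies over dyadic $N$ then recovers the $H^s$ norm, much as Sobolev norms are assembled from a family of conserved quantities in \cite{KVZ}. No multilinear Strichartz estimates, symbol bounds, or frequency case analysis are needed. Apart from the classical local theory, we quote only the Christ--Kiselev lemma and three textbook facts from number theory.

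Section \ref{sec:notation} fixes notation, and Section \ref{sec:lattice} proves Theorem \ref{thm:Str}. In Section \ref{sec:GWP} we deduce Theorem \ref{thm:GWP} from a bound on the energy increment, Proposition \ref{prop:increment}. Section \ref{sec:basic} contains the two estimates needed for that bound, which is proved in Section \ref{sec:energy}.

\section{Notation}\label{sec:notation}

From Section \ref{sec:GWP} on, $K,M,N\in\{1,2,4,\dots\}$ are dyadic and, unless indicated, implicit constants depend only on $s_0$. When a time interval $J$ has been fixed, $\|\cdot\|_p$ is the norm of $L^p_{t,x}(J\times\T)$. Frequencies always refer to the variable $x$.

Fix a real, even Schwartz function $\varphi$ on $\R$ such that $0\leq\widehat\varphi\leq1$, $\widehat\varphi=1$ on $[-1,1]$, and $\widehat\varphi=0$ outside $[-2,2]$. In particular $\int\varphi=1$. Set
\[
f_N(x)=P_Nf(x)=\int_\R\varphi(h)f(x-h/N)\,dh.
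\]
Thus $P_N$ is the multiplier $\widehat\varphi(k/N)$, which retains all frequencies up to $N$. It is uniformly bounded on every $L^p_x$ and is a contraction on every $H^s$. We will use the bound
\begin{equation}\label{eq:approx}
\|f-P_Nf\|_{L^p_x}\lesssim N^{-1}\|\partial_xf\|_{L^p_x},
\end{equation}
and Bernstein's inequality $\|\partial_xf\|_{L^p_x}\lesssim N\|f\|_{L^p_x}$ for $f$ with frequencies $O(N)$.

It is convenient to combine mass and energy into
\[
\cH(f)=\frac12\|f\|_{H^1}^2+\frac\sigma6\|f\|_{L^6_x}^6,\qquad \|f\|_{H^1}^2=\|f\|_{L^2_x}^2+\|\partial_xf\|_{L^2_x}^2.
\]
The Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|f\|_{L^\infty_x}^2\lesssim\|f\|_{L^2_x}\|f\|_{H^1}
\end{equation}
gives $\|f\|_{L^6_x}^6\lesssim\|f\|_{L^2_x}^4\|f\|_{H^1}^2$. We always take $\delta\leq1$ small enough that
\begin{equation}\label{eq:coercive}
\tfrac14\|f\|_{H^1}^2\leq\cH(f)\leq\|f\|_{H^1}^2\qquad\text{whenever }\|f\|_{L^2_x}\leq\delta.
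\end{equation}

\section{Counting in Thin Annuli \& Proof of Theorem \ref{thm:Str}}\label{sec:lattice}

Let $\rho=e^{2\pi i/3}$. The ring $\Z[\rho]$ is a principal ideal domain with six units. We write $|\fa|$ for the norm of an ideal $\fa$, so that $(\zeta)$ has norm $|\zeta|^2$. There are two prime ideals of norm $p$ for each prime $p\equiv1\pmod 3$, one of norm $p^2$ for each $p\equiv2\pmod3$, and one of norm $3$. We use the following facts \cite[Chapters 2--4]{MV}.
\begin{enumerate}[label=(\alph*)]
\item \emph{Divisor bound.} The number $r(b)$ of ideals of norm $b$ is at most the number of divisors of $b$. Hence $r(b)\lesssim_\eta b^\eta$ for every $\eta>0$, and $r(b)\leq2^m$ if $b$ is a product of $m$ primes.
\item \emph{Mertens' estimates modulo $3$.} For $y\geq2$, summing over prime ideals,
\[
\sum_{|\fq|\leq y}\frac1{|\fq|}=\log\log y+O(1),\qquad\sum_{|\fq|\leq y}\frac{\log|\fq|}{|\fq|}\lesssim\log y.
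\]
\item \emph{Upper bound sieve.} If $2\leq y\leq L$, any interval of length $L$ contains $O(L/\log y)$ integers with no prime factor $p\leq\sqrt y$.
\end{enumerate}

\begin{lemma}\label{lem:count}
Let $\varepsilon>0$, $X\geq1$, and $H\geq X^\varepsilon$. For every interval $W$ of length $H$,
\[
\#\{\zeta\in\Z[\rho]:|\zeta|^2\in W,\ |\zeta|^2\leq X\}\lesssim_\varepsilon H.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\varepsilon$. Put $z=H^{1/3}$, $B=5/\varepsilon$, and $y_0=e^{4(B+1)}$. We may assume $z\geq y_0$, since otherwise $X\lesssim1$. We may also discard the $O(z^2)$ points with $|\zeta|^2\leq z^2$.

For each remaining $\zeta$, list the prime factors of $(\zeta)$, with multiplicity, in order of nondecreasing norm. Let $\fa$ be the longest initial product with $|\fa|\leq z^2$ (possibly empty), let $\fp$ be the next factor, and put $b=|\zeta|^2/|\fa|$. Given $\fa$, the integer $b\leq X$ lies in a fixed interval of length $H/|\fa|\geq z$. Given $\fa$ and $b$, there are at most $6r(b)$ choices of $\zeta$.

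Let $j\geq1$ be the least integer for which $y:=z^{1/j}<|\fp|$. We claim that
\begin{equation}\label{eq:smooth}
|\fa|\geq y^{j-1},\qquad\text{and every prime factor of $\fa$ has norm at most }y^2.
\end{equation}
This is clear for $j=1$. For $j\geq2$ we have $|\fp|\leq z^{1/(j-1)}\leq\min(z,y^2)$, and the maximality of $\fa$ gives $|\fa|>z^2/|\fp|\geq z$. This proves \eqref{eq:smooth}. Moreover, every prime factor of $b$ is at least $|\fp|^{1/2}>\sqrt y$. So $b$ has at most $2\log X/\log y\leq6j/\varepsilon$ prime factors, and $r(b)\leq e^{Bj}$ by (a).

\textbf{Case $y\geq y_0$:} Fix $j$. By (c), the number of corresponding $\zeta$ is at most a constant times
\begin{equation}\label{eq:classj}
e^{Bj}\frac{H}{\log y}\sum_{\fa\text{ as in }\eqref{eq:smooth}}\frac1{|\fa|}.
\end{equation}
We apply Rankin's trick with $\eta=(B+1)/\log y\leq\frac14$. For $|\fq|\leq y^2$ we have $|\fq|^\eta=1+O(\log|\fq|/\log y)$, so (b) gives
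\begin{align*}
\sum_{\fa\text{ as in }\eqref{eq:smooth}}\frac1{|\fa|}
&\leq y^{-(j-1)\eta}\prod_{|\fq|\leq y^2}\big(1-|\fq|^{\eta-1}\big)^{-1}\\
&\lesssim e^{-(B+1)j}\exp\Big(\sum_{|\fq|\leq y^2}|\fq|^{\eta-1}\Big)\lesssim e^{-(B+1)j}\log y.
\end{align*}
Thus \eqref{eq:classj} is $O(e^{-j}H)$, and the sum over $j$ is $O(H)$.

\textbf{Case $y<y_0$:} We treat all such $j$ together. Here $j\geq2$, so $|\fa|>z$, and the prime factors of $\fa$ have norm at most $y_0^2$. Hence
\[
\sum_\fa\frac1{|\fa|}\leq z^{-1/2}\prod_{|\fq|\leq y_0^2}\big(1-|\fq|^{-1/2}\big)^{-1}\lesssim z^{-1/2}.
\]
For each $\fa$ there are $O(H/|\fa|)$ values of $b$, and $r(b)\lesssim X^{\varepsilon/6}\leq z^{1/2}$ by (a). The total is again $O(H)$.
\end{proof}

The passage from lattice points to the Strichartz estimate follows \cite{B93,HK,M}.

\begin{proof}[Proof of Theorem \ref{thm:Str}]
We may assume $\alpha\leq1$. Put $H=N^\alpha$ and $f=\sum_{|m|\leq N}c_me^{imx}$. For $k\in\Z^3\cap[-N,N]^3$ set $a_k=c_{k_1}c_{k_2}c_{k_3}$, and let $\Pi_n$ be the set of such $k$ with $k_1+k_2+k_3=n$. The map $k\mapsto\zeta=k_1+\rho k_2+\rho^2k_3\in\Z[\rho]$ is injective on $\Pi_n$, and there
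\[
|\zeta|^2=\tfrac32|k|^2-\tfrac12n^2\leq9N^2.
\]
Lemma \ref{lem:count}, with $X=9N^2$, $\varepsilon=\alpha/2$, and an interval of length $3H$, shows that for every $k\in\Pi_n$
\begin{equation}\label{eq:neighbors}
\#\big\{k'\in\Pi_n:\big||k'|^2-|k|^2\big|\leq H\big\}\lesssim_\alpha H.
\end{equation}
The function $\psi(t)=8t^{-2}\sin^2(t/2)$ is nonnegative, integrable, at least $1$ on $[0,1]$, and has Fourier support in $[-1,1]$. By Plancherel's theorem in $x$, applied to $(e^{it\Delta}f)^3$,
\begin{align*}
\int_0^{1/H}\!\!\int_\T|e^{it\Delta}f|^6\,dxdt
&\lesssim\sum_n\int_\R\psi(Ht)\Big|\sum_{k\in\Pi_n}a_ke^{-it|k|^2}\Big|^2dt\\
&\lesssim\frac1H\sum_n\sum_{\substack{k,k'\in\Pi_n\\||k|^2-|k'|^2|\leq H}}\big(|a_k|^2+|a_{k'}|^2\big).
\end{align*}
By \eqref{eq:neighbors}, this is $\lesssim_\alpha\sum_k|a_k|^2\lesssim\|f\|_{L^2}^6$.
\end{proof}

\section{Global Well-posedness}\label{sec:GWP}

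If $\|u_0\|_{L^2}\leq\delta$ and $s\geq1$, then conservation of $\cH$ and \eqref{eq:coercive} bound the solution in $H^1\subset L^\infty$, and global well-posedness follows in the usual way. In particular, smooth data of small mass have global smooth solutions. For the rest of the paper we fix $s_0\leq s<1$.

We take the local theory from Bourgain \cite{B93}. Data in a ball of $H^s$ have solutions in $C([-\tau,\tau];H^s)$, where $\tau>0$ depends only on $s$ and the radius of the ball. These solutions are unique in the associated Fourier restriction space, depend continuously on the data, and are the smooth solutions when the data are smooth.

The following almost conservation law is proved in Section \ref{sec:energy}.

\begin{proposition}\label{prop:increment}
There is a $\delta=\delta(s_0)>0$ with the following property. Let $u$ be a smooth solution of \eqref{eq:NLS} with $\|u_0\|_{L^2}\leq\delta$. Suppose that $A\geq1$, $K^{s/4}\geq A/\delta$, that $J$ is a compact interval with $|J|\leq K^{-s/2}$, and that
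\begin{equation}\label{eq:hyp}
\|u_N(t)\|_{H^1}\leq AN^{1-s}\qquad\text{for all }t\in J\text{ and }N\geq K.
\end{equation}
Then for all $N\geq K$,
\[
N^{2s-2}\int_J\Big|\frac{d}{dt}\cH(u_N(t))\Big|\,dt\lesssim A^4N^{-3s/4}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:GWP}]
Suppose first that $u_0$ is smooth, and fix $T>0$. For a $K$ to be chosen, define
\[
\cE(t)=\sum_{N\geq K}N^{2s-2}\cH(u_N(t)).
\]
The series converges uniformly, since $s<1$ and $u$ is bounded in $H^1$, so $\cE$ is continuous. By conservation of mass and \eqref{eq:coercive}, each term is comparable to $N^{2s-2}\|u_N(t)\|_{H^1}^2$. Now $\sum_{N\geq|k|/2}N^{2s-2}\lesssim_s\langle k\rangle^{2s-2}$, and each frequency $|k|>K$ is left unchanged by some $P_N$ with $|k|\leq N<2|k|$. Therefore
\begin{equation}\label{eq:equiv}
\cE(0)\lesssim_s\|u_0\|_{H^s}^2,\qquad\|u(t)\|_{H^s}^2\lesssim K^{2s}+\cE(t),
\end{equation}
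uniformly in $K$. Take $A=C_s(1+\|u_0\|_{H^s})$ with $C_s\geq1$ so large that $\cE(0)\leq A^2/8$ for every $K$. Then let $K$ be the least dyadic number with
\[
K^{s/4}\geq C_0(1+T)A^2,
\]
where $C_0\geq1/\delta$ is a large constant depending only on $s_0$.

Suppose that $\cE\leq A^2/4$ on $[0,t]$ for some $t\leq T$. By \eqref{eq:coercive}, the bound \eqref{eq:hyp} holds on $[0,t]$. Split $[0,t]$ into at most $(1+T)K^{s/2}$ intervals of length at most $K^{-s/2}$, and apply Proposition \ref{prop:increment} on each. This gives
\[
|\cE(t)-\cE(0)|\lesssim(1+T)K^{s/2}\sum_{N\geq K}A^4N^{-3s/4}\lesssim(1+T)A^4K^{-s/4}\leq\frac{A^2}{C_0}.
\]
For $C_0$ large we conclude that $\cE(t)\leq3A^2/16$. By continuity, $\cE\leq A^2/4$ on all of $[0,T]$. Since $K^s\lesssim(1+T)^4A^8$, \eqref{eq:equiv} yields \eqref{eq:growth} for $t\geq0$. Negative times follow from the symmetry $u(t)\mapsto\overline{u(-t)}$.

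For general $u_0\in H^s$, the smooth data $P_Nu_0$ converge to $u_0$ in $H^s$ and have no larger $L^2$ or $H^s$ norm. By \eqref{eq:growth}, their solutions stay in one ball of $H^s$ on $[-T,T]$. Finitely many applications of the local theory, with a fixed time step, show that they converge in $C([-T,T];H^s)$ to the solution with data $u_0$. This solution inherits \eqref{eq:growth}. Uniqueness and continuous dependence on $[-T,T]$ follow from the same iteration.
\end{proof}

\section{Inhomogeneous \& Commutator Estimates}\label{sec:basic}

We first extend Theorem \ref{thm:Str} to forced equations and to intervals of any length. The subdivision argument goes back to \cite{BGT,KT}. The point is that the forcing term suffers no loss.

\begin{lemma}\label{lem:inhom}
Let $J$ be a compact interval, and let $w$ be a smooth function on $J\times\T$ with frequencies in $[-2N,2N]$. If $(i\partial_t+\Delta)w=G$, then
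\[
\|w\|_6\lesssim\big(1+|J|N^{s/2}\big)^{1/6}\|w\|_{L^\infty_tL^2_x}+\|G\|_{6/5}.
\]
\end{lemma}

\begin{proof}
Let $J'\subset J$ have length at most $(2N)^{-s/2}\leq(2N)^{-s_0/2}$, and let $Q$ be the sharp projection to frequencies in $[-2N,2N]$. By Theorem \ref{thm:Str} with $\alpha=s_0/2$, the map $f\mapsto e^{it\Delta}Qf$ is bounded from $L^2(\T)$ to $L^6(J'\times\T)$. Composing it with its adjoint, we see that
\[
G\mapsto\int_{J'}e^{i(t-t')\Delta}QG(t')\,dt'
\]
is bounded from $L^{6/5}(J'\times\T)$ to $L^6(J'\times\T)$. The Christ--Kiselev lemma \cite{CK} states that an integral operator bounded from $L^p_t$ to $L^q_t$, with $p<q$ and values in Banach spaces, remains bounded when its kernel is restricted to $t'<t$; the norm grows by a factor depending only on $p$ and $q$. Since $QG=G$, Duhamel's formula gives
\[
\|w\|_{L^6(J'\times\T)}\lesssim\|w\|_{L^\infty_tL^2_x}+\|G\|_{L^{6/5}(J'\times\T)}.
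\]
Now partition $J$ into $O(1+|J|N^{s/2})$ such intervals, sum the sixth powers, and use $\ell^{6/5}\subset\ell^6$ for the terms involving $G$.
\end{proof}

Next let $u$ be a smooth solution of \eqref{eq:NLS} on $J\times\T$. Its mollification solves
\begin{equation}\label{eq:mollified}
(i\partial_t+\Delta)u_N=\sigma P_NF(u)=\sigma\big(F(u_N)+R_N\big),\qquad R_N:=P_NF(u)-F(u_N).
\end{equation}
The commutator $R_N$ has frequencies in $[-10N,10N]$. We measure the oscillation of $u$ at scale $1/N$ by
\[
D_N=\|u-u_N\|_6+N^{-1}\|\partial_xu_N\|_6.
\]
This satisfies
\begin{equation}\label{eq:D}
D_N\lesssim\|u\|_6,\qquad D_N\lesssim\sum_{M\geq N}M^{-1}\|\partial_xu_M\|_6.
\end{equation}
The first bound follows from Bernstein's inequality. For the second, write $u-u_N=\sum_{M\geq N}(u_{2M}-u_M)$, note that $u_{2M}-u_M=(1-P_M)u_{2M}$, and use \eqref{eq:approx}.

As in \cite{CET,GMS}, the commutator is quadratic in the oscillation.

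\begin{lemma}\label{lem:comm}
We have $\|R_N\|_{6/5}\lesssim\|u\|_6^3D_N^2$.
\end{lemma}

\begin{proof}
Write $u^h(x)=u(x-h/N)$, and let $F'$ be the real differential of $F$. Since $\varphi$ is real, $\int\varphi=1$, and $\int\varphi(h)(u^h-u_N)\,dh=0$, we have
\[
R_N=\int_\R\varphi(h)\big[F(u^h)-F(u_N)-F'(u_N)(u^h-u_N)\big]\,dh.
\]
By Taylor's theorem, the bracket is $O\big((|u^h|+|u_N|)^3|u^h-u_N|^2\big)$. Also
\[
\|u^h-u_N\|_6\leq\|u-u_N\|_6+\frac{|h|}{N}\|\partial_xu_N\|_6\leq(1+|h|)D_N.
\]
The lemma follows from the inequalities of Minkowski and H\"older, because $(1+|h|)^2\varphi(h)$ is integrable.
\end{proof}

\section{Local Bounds, Energy Increment, \& Proof of Proposition \ref{prop:increment}}\label{sec:energy}

Throughout this section we assume the hypotheses of Proposition \ref{prop:increment}, and set
\[
\theta=s-\frac s{12}=\frac{11s}{12}.
\]
Note that $|J|\leq1$ and $AK^{-\theta}\leq\delta$. We first turn \eqref{eq:hyp} into space-time bounds.

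\begin{lemma}\label{lem:local}
If $\delta$ is small enough in terms of $s_0$, then $\|u\|_6\lesssim\delta$, and $D_N\lesssim AN^{-\theta}$ for all $N\geq K$.
\end{lemma}

\begin{proof}
Let $Y=\|u\|_6$ and $Z=\sup_{N\geq K}N^\theta D_N$. Both are finite, since $u$ is smooth and so $D_N\lesssim N^{-1}\|\partial_xu\|_6$. By the chain rule, Bernstein's inequality, Lemma \ref{lem:comm}, and the first bound in \eqref{eq:D},
\[
\|\partial_x(F(u_N)+R_N)\|_{6/5}\lesssim Y^4\|\partial_xu_N\|_6+NY^3D_N^2\lesssim NY^4D_N.
\]
Apply Lemma \ref{lem:inhom} to $\partial_xu_N$, using \eqref{eq:mollified} and \eqref{eq:hyp}. For $N\geq K$ this gives
\[
N^{-1}\|\partial_xu_N\|_6\lesssim N^{s/12}AN^{-s}+Y^4D_N\leq N^{-\theta}(A+Y^4Z).
\]
Summing by the second bound in \eqref{eq:D}, we obtain
\begin{equation}\label{eq:Z}
Z\lesssim A+Y^4Z.
\end{equation}
Next apply Lemma \ref{lem:inhom} to $u_K$. There is no loss, because $|J|K^{s/2}\leq1$, and $\|P_KF(u)\|_{6/5}\lesssim Y^5$. Hence
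\begin{equation}\label{eq:Y}
Y\leq\|u_K\|_6+D_K\lesssim\delta+Y^5+K^{-\theta}Z.
\end{equation}

By \eqref{eq:Z} and \eqref{eq:Y}, there are $c,C>0$, depending only on $s_0$, such that $Y\leq c$ implies $Z\leq CA$ and $Y\leq C\delta$. The same implication holds on every subinterval of $J$. Choose $\delta$ with $C\delta<c$. As a function of the right endpoint of the interval, $Y$ is continuous and starts at $0$, so it never reaches $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:increment}]
Fix $N\geq K$, and write $v=u_N$ and $g=-\Delta v+\sigma F(v)$. Then \eqref{eq:mollified} reads $i\partial_tv=g+\sigma R_N$. Since $\int_\T\overline{(v+g)}\,g\,dx$ is real,
\[
\frac d{dt}\cH(v)=\operatorname{Re}\int_\T\overline{(v+g)}\,\partial_tv\,dx=\sigma\operatorname{Im}\int_\T\overline{(v+g)}\,R_N\,dx.
\]
By \eqref{eq:GN} and \eqref{eq:hyp}, $\|v\|_\infty^4\lesssim A^2N^{2-2s}$. Bernstein's inequality and Lemma \ref{lem:local} therefore give
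\[
\|v+g\|_6\lesssim N^2D_N+\big(1+\|v\|_\infty^4\big)\|v\|_6\lesssim AN^{2-\theta}+A^2N^{2-2s}\lesssim A^2N^{2-\theta}.
\]
Lemmas \ref{lem:comm} and \ref{lem:local} give $\|R_N\|_{6/5}\lesssim A^2N^{-2\theta}$. By H\"older's inequality,
\[
N^{2s-2}\int_J\Big|\frac d{dt}\cH(v)\Big|\,dt\lesssim A^4N^{2s-3\theta}=A^4N^{-3s/4}.\qedhere
\]
\end{proof}

\end{document}
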